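\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\newcommand{\eps}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Local colourings and monochromatic cycle partitions in graphs of given independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $r$-locally edge-coloured graph with independence number $\alpha$ can be partitioned into $O(\alpha r^2)$ monochromatic cycles. No assumption on the order of the graph is needed.\\
So for every fixed number of colours, the number of cycles grows linearly with $\alpha$, as S\'ark\"ozy predicted in 2011. The earlier bound, for ordinary $r$-colourings, was $O((\alpha r)^2\log(\alpha r))$.
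\end{abstract}

\section{Introduction}

Suppose the edges of a graph are coloured with $r$ colours, not necessarily properly. How many disjoint monochromatic cycles does it take to cover all of its vertices? As is customary for this question, we regard a vertex or an edge as a cycle.

Most of the work so far concerns complete graphs. Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP91} proved that $O(r^2\log r)$ cycles are enough for any $r$-coloured $K_n$, and conjectured that $r$ cycles are. Bessy and Thomass\'e~\cite{BT10} proved this for $r=2$, and Pokrovskiy~\cite{Pok14} refuted it for all $r\geq 3$. Recently Li and Wang~\cite{LW26} found colourings that require $(1-o(1))r\log\log r$ cycles. If $n$ is large in terms of $r$, then $O(r\log r)$ cycles suffice, by a theorem of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06}. There are also results for graphs of large minimum degree~\cite{DP26,KLLP21} and for random graphs~\cite{LL21}.

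For arbitrary graphs, the starting point is P\'osa's theorem~\cite{Pos63} that a graph with independence number $\alpha$ has a partition into at most $\alpha$ cycles. Let $p(\alpha,r)$ be the least number such that every $r$-coloured graph with independence number $\alpha$ has a partition into at most $p(\alpha,r)$ monochromatic cycles. S\'ark\"ozy conjectured that $p(\alpha,r)=\alpha r$, and proved the following bound.

\begin{theorem}[S\'ark\"ozy~\cite{Sar11}]\label{thm:sar}
For $r\geq 2$ and $\alpha\geq 1$ we have $p(\alpha,r)\leq 25(\alpha r)^2\log(\alpha r)$.
\end{theorem}

Disjoint unions of complete graphs show that $p(\alpha,r)\geq\alpha\, p(1,r)\geq \alpha r$. So the exact form of the conjecture fails for $r\geq 3$, along with its case $\alpha=1$. Its prediction that $p(\alpha,r)$ is linear in $\alpha$ is not affected by these counterexamples, and to our knowledge it has remained open even for $r=2$. In that case Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy~\cite{BBG14} showed that, for fixed $\alpha$, some $2\alpha$ disjoint monochromatic cycles cover all but $o(n)$ of the $n$ vertices.

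\bigskip

We prove the linear bound for every $r$, in the wider setting of local colourings. An edge-colouring is \emph{$r$-local} if each vertex sees at most $r$ colours on its edges, while the total number of colours is arbitrary. Conlon and Stein~\cite{CS16} partitioned any $r$-locally coloured $K_n$ into $O(r^2\log r)$ monochromatic cycles. For large $n$, this was lowered to $2r^2$ by Lang and Stein~\cite{LS17} and then to $O(r\log r)$ by S\'ark\"ozy~\cite{Sar20}.

\begin{theorem}\label{thm:main}
Let $G$ be an $r$-locally coloured graph with independence number~$\alpha$. Then $V(G)$ can be partitioned into at most $10^6\alpha r^2$ monochromatic cycles.
\end{theorem}

\begin{corollary}\label{cor:main}
For all $\alpha,r\geq 1$ we have $\alpha r\leq p(\alpha,r)\leq 10^6\alpha r^2$. In particular, $p(\alpha,r)=\Theta(\alpha)$ for every fixed $r$.
\end{corollary}

This saves a factor of order $\alpha\log(\alpha r)$ over Theorem~\ref{thm:sar}. For $\alpha=1$, it removes the logarithm from the bounds of~\cite{CS16,EGP91} without requiring $n$ to be large. We have not tried to optimise the constant.

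We do not determine the dependence on $r$. By~\cite{LW26} and Corollary~\ref{cor:main}, the ratio $p(\alpha,r)/\alpha$ lies between $(1-o(1))r\log\log r$ and $O(r^2)$, uniformly in~$\alpha$.

\begin{problem}
Is $p(\alpha,r)=O(\alpha r\log r)$ for $r\geq 2$?
\end{problem}

\medskip

Our proof grew out of the key lemma of Lang and Stein~\cite[Lemma 2.1]{LS17}. They cover a locally coloured graph with monochromatic components, and delete a maximum matching from each component in turn. Every surviving vertex then loses one of its colours, which can happen only $r$ times. Applied to the components that meet a maximum independent set, this argument covers all but $\alpha$ vertices with $\alpha r(r+1)/2$ monochromatic connected matchings. This suggests the bound of Theorem~\ref{thm:main}.

In~\cite{LS17}, matchings are turned into cycles with the regularity lemma. That route is closed here, since adding a huge disjoint clique to a graph makes it large and raises $\alpha$ only by one. We therefore have to treat graphs of all orders, including those whose degrees are tiny compared to $\alpha$.

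Instead, we make the cycles themselves use up colours. Each cycle will deprive a set of vertices of weight $\Omega(1/r)$ of one colour, and the total weight will be $O(\alpha)$. The weighted vertices belong to absorbers, in the spirit of~\cite{EGP91}, which we select at many different scales.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, except for the construction of the absorbers, which is given in Section~\ref{sec:absorbers}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof rests on two lemmas. Lemma~\ref{lem:cover} in Subsection~\ref{sub:colours} is our counterpart of the lemma of Lang and Stein. It covers a set $B$ with the help of a weighted set $A$. Lemma~\ref{lem:round} in Subsection~\ref{sub:absorbing} provides vertices for $A$ which we are free to use or not to use.

Throughout, $G$ is an $r$-locally coloured graph. For a weight function $w$ and a set $S$ we write $w(S)=\sum_{a\in S}w(a)$.

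\subsection{Using up colours}\label{sub:colours}

We close cycles as in the proof of P\'osa's theorem, by going back along a path as far as possible. The path is grown at random, so that few vertices run out of neighbours.

\begin{lemma}\label{lem:cover}
Let $A,B\subset V(G)$ be disjoint and let $w\colon A\to(0,1]$. Suppose each $b\in B$ comes with a colour $c(b)$ and a set $A_b\subset A$ of vertices joined to $b$ in that colour, such that
\begin{enumerate}[\rm (a)]
\item $1/r\leq w(A_b)\leq 2/r$ for each $b\in B$, and
\item each $a\in A$ lies in at most $1/(64r\,w(a))$ of the sets $A_b$.
\end{enumerate}
Set $\mu(b):=\max_{a\in A_b}w(a)$. Then $B$ can be covered with at most
\[
6r^2w(A)+3r\sum_{b\in B}\mu(b)
\]
disjoint monochromatic cycles of $G[A\cup B]$.
\end{lemma}

\begin{proof}
We treat the sets $B_c:=\{b\in B: c(b)=c\}$ one after the other. While working on $B_c$, we maintain a path $P=b_1a_1b_2\dots a_{p-1}b_p$ with $b_i\in B_c$ and $a_i\in A_{b_i}\cap A_{b_{i+1}}$, and from time to time we output a cycle.

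A vertex of $B_c$ is \emph{new} if it has never been on $P$. A vertex of $A$ is \emph{spent} if it has ever been on $P$ or on an output cycle, in this or an earlier colour. If $P$ is empty, we restart it at a new vertex, and if there is none, we pass to the next colour.

Otherwise let $b:=b_p$. Let $O$ be the set of unspent vertices of $A_b$ that lie in $A_{b'}$ for some new $b'\in B_c$, and let $D$ be the set of all other unspent vertices of $A_b$. We apply the first of the following rules that fits.
\begin{enumerate}[(1)]
\item If the spent vertices of $A_b$ have weight more than $1/(2r)$, output the single vertex $b$.
\item If $w(O)\geq 1/(4r)$, pick $a\in O$ with probability $w(a)/w(O)$. Append $a$ and $b'$ to $P$, for some new $b'\in B_c$ with $a\in A_{b'}$.
\item Otherwise $w(D)\geq 1/(4r)$, by (a). Let $i$ be least with $A_{b_i}\cap D\neq\emptyset$. If $i=p$, output the single vertex $b$. If $i<p$, choose $a\in A_{b_i}\cap D$ and output the cycle $b_ia_i\dots b_pa$.
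\end{enumerate}
After each output, we shorten $P$ so that it ends in its last vertex of $B_c$ that has not been output (if there is none, $P$ becomes empty). The process stops after at most $2|B|$ steps, and the output cycles are disjoint, monochromatic and cover $B$. Let $Z$ be their number.

\medskip

First we count the applications of rule~(3). After such a step, $D$ is disjoint from $A_{b'}$ for every $b'\in B_c$ that has not yet been output. For new $b'$ this holds by the definition of $O$, and for $b'$ on $P$ by the choice of $i$. So the sets $D$ used by rule~(3) in colour $c$ are pairwise disjoint, and all their vertices see colour~$c$. As the colouring is $r$-local, each vertex of $A$ lies in at most $r$ of these sets, over all colours. Hence
\begin{equation}\label{eq:rule3}
\text{rule (3) is applied at most $4r^2w(A)$ times.}
\end{equation}

Now we turn to rule~(1). The \emph{first pick} of $b'\in B$ is the vertex $a$ picked the first time that rule~(2) is applied with $b_p=b'$. Call all other spent vertices \emph{extra}. An extra vertex either closes a cycle in rule~(3), or is picked in the step right after an output. So there are at most $2Z$ extra vertices. By (b), each of them contributes at most $1/(64r)$ to the sum of the weights of the sets $A_b$. Therefore
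\begin{equation}\label{eq:extra}
\text{at most $Z/4$ sets $A_b$ contain extra vertices of weight more than $1/(8r)$.}
\end{equation}

Fix $b\in B$. Let $\xi_t:=w(a)$ if step $t$ produces a first pick $a\in A_b$, and let $\xi_t:=0$ otherwise. Let $\nu_t$ be the expectation of $\xi_t$ given the earlier steps. If step $t$ produces the first pick of $b'$, then $\nu_t\leq 4r\sum_{a\in A_b\cap A_{b'}}w(a)^2$. Each $b'$ has at most one first pick, so by (a) and (b) we always have
\[
\sum_t\nu_t\leq 4r\sum_{a\in A_b}\frac{w(a)^2}{64r\,w(a)}\leq\frac1{8r}.
\]
The variables $\xi_t-\nu_t$ are martingale differences, and $0\leq \xi_t\leq\mu(b)$. Thus
\[
\mathbb E\Big(\sum_t(\xi_t-\nu_t)\Big)^2\leq\sum_t\mathbb E\,\xi_t^2\leq\frac{\mu(b)}{8r}.
\]
By Chebyshev's inequality, $\sum_t\xi_t>3/(8r)$ with probability at most $2r\mu(b)$. So there is a run of the process in which at most $2r\sum_b\mu(b)$ sets $A_b$ contain first picks of weight more than $3/(8r)$.

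Any vertex output by rule~(1) is counted either here or in~\eqref{eq:extra}. Together with~\eqref{eq:rule3}, this gives
\[
Z\leq 4r^2w(A)+2r\sum_{b\in B}\mu(b)+Z/4,
\]
and the lemma follows.
\end{proof}

\subsection{Absorbing in rounds}\label{sub:absorbing}

An \emph{$s$-absorber} is a set $U\subset V(G)$ together with a subset $R\subset U$ of size $s$, its \emph{reservoir}, such that for every $R'\subset R$ the set $U\setminus R'$ is empty or is spanned by a monochromatic cycle. For instance, any single vertex is a $1$-absorber.

The next lemma is proved in Section~\ref{sec:absorbers}. Note that it does not mention $\alpha$. The number of cycles is controlled by the number of absorbers, and condition~(i) will let us turn many absorbers into a large independent set.

\begin{lemma}\label{lem:round}
For every non-empty $F\subset V(G)$ there are integers $m,s\geq 1$ such that $G[F]$ contains $m$ $s$-absorbers, with reservoirs $R_1,\dots,R_m$, and at most $9000r^2m$ monochromatic cycles, all pairwise disjoint, with the following properties.
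\begin{enumerate}[\rm (i)]
\item For each $i$, every vertex of $R_i$ has at most $s$ neighbours in $R_1\cup\dots\cup R_{i-1}$.
\item At most $ms/(1000r)$ vertices of $F$ lie outside these absorbers and cycles.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eps:=1/(128r)$ and $F_1:=V(G)$. We work in rounds. Along the way some vertices $b$ are \emph{attached}, which means that they receive a set $A_b$ of reservoir vertices. A reservoir vertex $a$, of weight $w(a)$, is \emph{saturated} once it lies in at least $\eps/w(a)$ of these sets.

In round $i$, we apply Lemma~\ref{lem:round} to $F_i$, and call the resulting integers $m_i$ and $s_i$. Each vertex of the new reservoirs gets weight $1/s_i$. Let $E_i$ be the set of vertices of $F_i$ that are left over, so that
\begin{equation}\label{eq:left}
|E_i|\leq m_is_i/(1000r).
\end{equation}
We examine the vertices $b\in E_i$ one at a time. Consider the neighbours of $b$ among the currently unsaturated reservoir vertices of rounds $1,\dots,i$.
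\begin{itemize}
\item If their total weight is less than $1$, we put $b$ into $F_{i+1}$.
\item Otherwise, those joined to $b$ in some colour $c(b)$ have weight at least $1/r$. We attach $b$ to a minimal set $A_b$ of such vertices with $w(A_b)\geq 1/r$.
\end{itemize}
Since $F_{i+1}$ is a proper subset of $F_i$, at some point $F_{i+1}$ is empty, and we stop.

Let $A$ be the union of all reservoirs and let $B$ be the set of attached vertices. Every vertex outside $B$ lies in one of the absorbers or cycles we have chosen. Each reservoir has weight~$1$, so the number of absorbers is
\[
W:=\sum_i m_i=w(A).
\]

For $b\in B$ set $\mu(b):=\max_{a\in A_b}w(a)$. The minimality of $A_b$ gives
\begin{equation}\label{eq:minimal}
w(A_b)\leq 1/r+\mu(b)\leq 2.
\end{equation}
If $\mu(b)$ is attained by a vertex from round $i$, then $b$ was attached in round $i$ or later, and so $b\in E_i$. Hence by~\eqref{eq:left},
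\begin{equation}\label{eq:mu}
\sum_{b\in B}\mu(b)\leq\sum_i\frac{|E_i|}{s_i}\leq\frac{W}{1000r}.
\end{equation}

\begin{claim}\label{cla:W}
$W\leq 24\alpha$.
\end{claim}

\begin{proof}
Let $A^*$ be the set of vertices of $A$ that never become saturated. Each $a\in A\setminus A^*$ lies in at least $\eps/w(a)$ sets $A_b$. So by~\eqref{eq:minimal} and~\eqref{eq:mu},
\[
w(A\setminus A^*)\leq\frac1\eps\sum_{b\in B}\sum_{a\in A_b}w(a)^2\leq\frac2\eps\sum_{b\in B}\mu(b)\leq\frac W2 .
\]

Order $A^*$ by rounds, within each round by reservoirs, and arbitrarily within each reservoir. Consider the neighbours in $A^*$ that precede a vertex $a\in A^*$ from round $i$. Those from earlier rounds have weight less than $1$, because $a$ was put into $F_i$. Those from other reservoirs of round $i$ have weight at most $1$, by Lemma~\ref{lem:round}(i). Those from the reservoir of $a$ also have weight at most $1$.

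Now select each $a\in A^*$ independently with probability $w(a)/6$. The selected set has $w(A^*)/6$ vertices in expectation, and spans at most $3w(A^*)/36$ edges in expectation. Deleting one end of each edge, we find that $\alpha\geq w(A^*)/12\geq W/24$.
\end{proof}

It remains to cover $B$. By~\eqref{eq:mu}, at most $W$ vertices $b\in B$ have $\mu(b)>\eps$, and we take these as trivial cycles. Let $B'$ be the rest of $B$.

For $b\in B'$ we have $1/r\leq w(A_b)\leq 2/r$, by~\eqref{eq:minimal}. Moreover, any $a\in A_b$ has $w(a)\leq\eps$. Since saturated vertices are never used again, $a$ lies in at most
\[
\frac{\eps}{w(a)}+1\leq\frac{2\eps}{w(a)}=\frac1{64r\,w(a)}
\]
of the chosen sets. So Lemma~\ref{lem:cover} applies to $A$ and $B'$. By~\eqref{eq:mu}, it covers $B'$ with at most $6r^2W+W$ disjoint monochromatic cycles.

These cycles meet the absorbers only in their reservoirs. Hence what is left of each absorber is empty or is spanned by a monochromatic cycle. Adding the cycles from Lemma~\ref{lem:round}, we have partitioned $V(G)$ into at most
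\[
W+(6r^2W+W)+W+9000r^2W\leq 9009r^2W
\]
monochromatic cycles. By Claim~\ref{cla:W}, this is less than $10^6\alpha r^2$.
\end{proof}

\section{Absorbers in local colourings}\label{sec:absorbers}

Our aim in this section is Lemma~\ref{lem:round}. We first show that a colour without long cycles either contains an absorber or is nearly bipartite. If all colours are nearly bipartite, then locality yields a fairly large set that spans very few edges. In Subsection~\ref{sub:many} we play these two outcomes off against each other.

For non-empty $X\subset V(G)$, let $\ell(X)\geq 1$ be the largest number of vertices of a monochromatic cycle in $G[X]$.

\subsection{A single colour}

We start with a standard use of depth-first search (compare~\cite{Bir03}).

\begin{lemma}\label{lem:dfs}
Let $k,\ell\geq 1$ be integers, and let $H$ be a graph on $N$ vertices in which every cycle has at most $\ell$ vertices. Then $H$ has at most $\ell N$ edges, and we can delete at most $2N/k$ vertices so that each remaining component has at most $k^2\ell$ vertices.
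\end{lemma}

\begin{proof}
Take a depth-first search forest of $H$. Every edge of $H$ joins a vertex to one of its ancestors, and the depths of the two differ by less than $\ell$. This bounds the number of edges.

Let layer $i$ consist of the vertices with depth in $[i\ell,(i+1)\ell)$. Delete all layers whose index lies in one residue class modulo $k$, chosen so that at most $N/k$ vertices are lost. Let $T$ be what remains of the forest. No edge jumps over a layer, so each remaining edge of $H$ joins a vertex to one of its ancestors in $T$.

Count every vertex among its own ancestors and descendants. Each vertex has at most $k\ell$ ancestors in $T$, so at most $N/k$ vertices have more than $k^2\ell$ descendants in $T$. Delete these too. As they form a set that is closed under taking ancestors, we are left with trees on at most $k^2\ell$ vertices each, and $H$ has no edges between different trees.
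\end{proof}

The absorbers in the next lemma are made from odd cycles with added paths. Gadgets of this kind are familiar from work on random graphs, see~\cite{KO12,Mon19}.

\begin{lemma}\label{lem:odd}
Let $q,s\geq 2$ be integers and let $L\geq 80q^4s$. Let $H$ be a monochromatic graph on $N\leq L$ vertices. Then $H$ contains an $s$-absorber with at most $20q^2s$ vertices, or $H$ can be made bipartite by deleting at most $LN/q$ edges.
\end{lemma}

\begin{proof}
Start with the trivial partition of $V(H)$. As long as some class can be split into two sets $S$ and $T$ with fewer than $|S||T|/q$ edges between them, split it. In the end at most $\binom N2/q\leq LN/(2q)$ edges join different classes, and we delete them.

Let $P$ be one of the final classes and set $p:=|P|$. It suffices to find an absorber in $P$, or to make $H[P]$ bipartite by deleting at most $Lp/(2q)$ edges. If $p\leq L/q$, we can afford to delete all edges of $H[P]$. So let $p>L/q$.

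Call $F\subset P$ \emph{small} if $|F|\leq p/(4q)$. If $H[P\setminus F]$ is bipartite for some small $F$, we delete the at most $Lp/(4q)$ edges of $H[P]$ that meet $F$. So we may assume there is no such $F$.

Any non-empty $S\subset P$ with $|S|\leq p/2$ sends at least $|S|p/(2q)$ edges to $P\setminus S$, and thus has at least $p/(2q)$ neighbours there. So if $F$ is small, a ball in $H[P\setminus F]$ gains at least $p/(4q)$ vertices with each increase of its radius, until it has more than $p/2$ vertices. Hence any two balls of radius $2q$ meet. It follows that, for each small $F$,
\begin{equation}\label{eq:diam}
\text{$H[P\setminus F]$ has diameter at most $4q$, and has an odd cycle of length at most $8q+1$.}
\end{equation}

A \emph{gadget} consists of an odd cycle $v\,x_1\dots x_g\,y_g\dots y_1$ and of paths $Q_1,\dots,Q_{g-1}$, where $Q_i$ joins $y_i$ to $x_{i+1}$. The inner vertices of these paths are all distinct and lie off the cycle.

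We claim that a gadget has two $x_1$--$y_g$ paths, one through all its vertices and one through all but $v$. For $g=1$ these are $x_1vy_1$ and $x_1y_1$. For $g\geq 2$, each end of $Q_i$ is adjacent to an end of $Q_{i+1}$ if $i<g-1$, and each end of $Q_{g-1}$ is adjacent to $y_g$. So from either end of $Q_1$ we can run through $Q_1,\dots,Q_{g-1}$ in turn and finish in $y_g$. We enter $Q_1$ either along $x_1vy_1$ or along $x_1x_2$, which proves the claim.

Using~\eqref{eq:diam}, greedily choose $s$ disjoint gadgets with $g\leq 4q$, whose paths have length at most $4q$. Then join the vertex $y_g$ of each gadget to the vertex $x_1$ of the next one, cyclically, by paths of length at most $4q$ with new inner vertices. This is possible because altogether we use at most
\[
s\big(8q+1+4q(4q-1)\big)\leq 20q^2s\leq\frac L{4q^2}<\frac p{4q}
\]
vertices, so the set we have to avoid is always small. The result is an $s$-absorber whose reservoir consists of the vertices $v$ of the gadgets.
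\end{proof}

\subsection{From one colour to all colours}

For the rest of the paper set $K:=2^{r+3}$, and note that $K\geq 4r^2$. The random choice in the following proof is the classical argument for covers by bipartite graphs~\cite{Han64}.

\begin{lemma}\label{lem:dichotomy}
Let $q,s\geq 2$ and $\ell\geq 5q^4s$ be integers, and let $Y\subset V(G)$ be a non-empty set with $\ell(Y)\leq\ell$. Then
\begin{enumerate}[\rm (a)]
\item $G[Y]$ contains an $s$-absorber with at most $20q^2s$ vertices, or
\item there is a set $Y'\subset Y$ with $|Y'|\geq 4|Y|/K$ such that $G[Y']$ has average degree at most $2r\ell K^2/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each colour, consider the graph formed by the edges of $G[Y]$ of that colour and their ends. The orders of these graphs sum to at most $r|Y|$. Apply Lemma~\ref{lem:dfs} to each of them with $k=4r$. We obtain a set $Y_0\subset Y$ with $|Y_0|\geq|Y|/2$ such that every monochromatic component of $G[Y_0]$ has at most $L:=16r^2\ell$ vertices. Here components have at least one edge, so each vertex lies in at most $r$ of them.

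As $L\geq 80q^4s$, Lemma~\ref{lem:odd} applies to every component. If (a) fails, we can therefore make all components bipartite by deleting at most $rL|Y|/q$ edges in total.

Fix a bipartition of each component, and choose one of its two sides uniformly and independently at random. Let $Y'$ consist of the vertices of $Y_0$ that lie on the chosen side in all of their components. Each vertex of $Y_0$ belongs to $Y'$ with probability at least $2^{-r}$. So for some choice we have $|Y'|\geq 2^{-r-1}|Y|=4|Y|/K$. Only deleted edges can lie inside $Y'$, and hence its average degree is at most
\[
\frac{2rL|Y|/q}{4|Y|/K}=\frac{2r\ell\cdot 4r^2K}{q}\leq\frac{2r\ell K^2}{q}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{sub:many}

Set $\theta:=1/(7(r+3))$, and choose a non-empty set $X\subset F$ that maximises $|X|^{1+\theta}/\ell(X)$. Write $n:=|X|$ and $\ell:=\ell(X)$. Then
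\begin{equation}\label{eq:long}
\ell(Z)\geq\ell\cdot(|Z|/n)^{1+\theta}\quad\text{for every non-empty $Z\subset F$.}
\end{equation}
We will find the absorbers inside $X$, and use~\eqref{eq:long} to cover most of the rest.

Call an integer $j\geq 0$ \emph{feasible} if $2r\ell K^{-j}\geq 1$ and there is a set $Y\subset X$ with $|Y|\geq(2/K)^jn$ such that $G[Y]$ has average degree at most $2r\ell K^{-j}$. By Lemma~\ref{lem:dfs} and locality, $G[X]$ has at most $r\ell n$ edges, so $0$ is feasible. Let $j$ be the largest feasible integer, let $Y$ be a corresponding set, and put
\[
d:=2r\ell K^{-j},\qquad q:=K^{j+3},\qquad s:=\lceil\ell/q^5\rceil,\qquad m:=\lceil|Y|/(20d)\rceil .
\]
Observe that
\begin{equation}\label{eq:m}
m\geq\frac{2^jn}{40r\ell}\qquad\text{and}\qquad ms\geq\frac{n}{40rq^5}.
\end{equation}

\begin{claim}\label{cla:absorbers}
There are $m$ disjoint $s$-absorbers in $G[Y]$ that satisfy Lemma~\ref{lem:round}(i).
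\end{claim}

\begin{proof}
We choose the absorbers one by one. Each will have at most $d$ vertices, all of degree at most $4d$ in $G[Y]$. Suppose we have found $i<m$ of them, so that $i<|Y|/(20d)$. Remove from $Y$
\begin{itemize}
\item the at most $|Y|/4$ vertices of degree more than $4d$ in $G[Y]$,
\item the at most $di$ vertices of the absorbers found so far, and
\item the at most $4di$ vertices with more than $s$ neighbours in $R_1\cup\dots\cup R_i$.
\end{itemize}
The remaining set $Y^*$ has at least $|Y|/2$ vertices. We need an $s$-absorber with at most $d$ vertices in $Y^*$. If $s=1$, any vertex will do, since $d\geq 1$.

So let $s\geq 2$. Then $\ell>q^5$ and $s\leq 2\ell/q^5$. As $q\geq K^3\geq 2^{12}$, this gives
\[
5q^4s\leq\ell\qquad\text{and}\qquad 20q^2s\leq\ell/q\leq d.
\]
Apply Lemma~\ref{lem:dichotomy} to $Y^*$. In case~(a) we have our absorber. In case~(b) we get a subset of $X$ of size at least $(2/K)|Y|$ and of average degree at most $2r\ell K^{-j-1}$. Since $2r\ell K^{-j-1}\geq\ell/q>1$, this makes $j+1$ feasible, a contradiction.
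\end{proof}

Remove the absorbers of Claim~\ref{cla:absorbers} from $F$. Then, as long as more than $n/q^7$ vertices remain, remove a longest monochromatic cycle from the remaining set. We have $q^2\geq 2^{6r+18}\geq 40000r^2$. So by~\eqref{eq:m}, the number of vertices left at the end is at most
\[
\frac{n}{q^7}\leq\frac{40r\,ms}{q^2}\leq\frac{ms}{1000r},
\]
which is~(ii).

To count the cycles, consider the decreasing convex function $f(y):=(n/y)^\theta$, evaluated at the number $y$ of remaining vertices. By~\eqref{eq:long}, every removal other than the last one increases $f$ by at least
\[
|f'(y)|\cdot\ell\cdot(y/n)^{1+\theta}=\theta\ell/n .
\]
Before each removal we have $0<f(y)<q^{7\theta}=2^{j+3}$. So by~\eqref{eq:m}, the number of cycles is at most
\[
1+\frac{2^{j+3}n}{\theta\ell}\leq 1+2240\,r(r+3)m\leq 9000r^2m .
\]
This proves Lemma~\ref{lem:round}, and with it Theorem~\ref{thm:main}.\qed

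\end{document}
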